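# Near-Feasible Stable Matchings Are Hard to Find Within Any Constant Factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Stable Hypergraph Matching, matching with couples and College Admission with Common Quotas, a stable solution exists once the capacities are changed by a small additive constant. We ask how large a change would let us compute one efficiently, and show that no constant factor suffices. For hypergraphs with edges of size three, some choice of capacities between 1 and 5 always admits a stable matching. We prove that for every constant $C\ge5$ it is PPAD-complete to find capacities between 1 and $C$ together with a stable matching. The same hardness holds for couples and for common quotas.

Our main tool is a gap amplification theorem, which turns an arbitrarily large violation of the capacities into an arbitrarily small average violation. PPAD-hardness then follows from the recent PCP theorem for PPAD. Without using that theorem, we rule out the much larger factor $2^{(\log N)^c}$ for instances with $N$ agents and an absolute constant $c>0$, unless PPAD has quasi-polynomial algorithms.

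## 1 Introduction and Related Work

The algorithm of Gale and Shapley [1962] shows that a stable matching exists in a two-sided market, and it finds one quickly. Existence fails when a contract needs the consent of three parties. This happens when a couple applies to two hospitals, when a study program is subject to both a faculty quota and a national quota [Biró et al. 2010], and in general for matchings in hypergraphs [Aharoni and Fleiner 2003].

Near-feasibility restores existence. Nguyen and Vohra [2018] proved that a market with couples has a stable matching after each hospital's capacity is changed by at most 2. Csáji [2025] obtained the bound $\ell-1$ for hypergraphs with edges of size at most $\ell$, and $2\ell-1$ for college admission with at most $\ell$ quotas per college. These results round a fractional solution given by the lemma of Scarf [1967], and computing that solution is PPAD-complete [Kintali et al. 2013; Csáji 2022]. Polynomial-time algorithms are known for graphs [Csáji 2025] and for couples with restricted preferences [Csáji et al. 2024].

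A market designer therefore wants to know how much flexibility in the capacities makes the general problem tractable. The closest result is due to Csáji [2026, Theorem 25]. For every fixed $r$, it is PPAD-hard to find a stable matching with couples when capacities may change by $r$. The capacities in that reduction grow with $r$, up to $216r$. It leaves room for an efficient algorithm that doubles the capacities, or one that adds a hundred seats to each hospital of capacity one.

We exclude all such algorithms, unless PPAD is tractable. The obstacle is that the usual gadgets transmit information by filling a vertex. If the solver may multiply capacities by a large factor, the signal weakens at every gadget. We use a global product construction instead.

### 1.1 Contributions

- *Stable Hypergraph Matching:* For every constant $C\ge5$, it is PPAD-complete to find capacities in $\{1,\dots,C\}$ and a matching that is stable for them, even in 3-partite 3-uniform hypergraphs (Theorem 3.6). Thus, for unit capacities $q$, every guarantee $1\le q'\le\alpha q+\beta$ with constant $\alpha,\beta$ is PPAD-hard to achieve. Hardness persists if the algorithm may also discard all but a $1/C$ fraction of each vertex class. For graphs, in contrast, a change of one suffices in polynomial time.

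- *Couples and Common Quotas:* The same hardness holds for matching with couples, and for college admission with two common quotas per college (Theorem 4.1).

- *Growing factors:* Under quasi-polynomial reductions, all three problems are hard for $C=2^{(\log N)^c}$.

The results for constant $C$ use the PCP theorem for PPAD, conjectured by Babichenko et al. [2016] and proved in a recent preprint [OpenAI 2026]. The results for growing factors do not depend on that preprint, because we prove the weaker statement they need in Section 5.

The central new step is Theorem 3.4. Amplifying a gap by products goes back to Garey and Johnson [1976], and selecting a good factor by the entropy chain rule is familiar from parallel repetition [Raz 1998]. Here the additional difficulty is that a vertex may be shared by many copies of the base instance, none of which is solved on its own. We insert factors that force some copy to have its vertices almost to itself.

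## 2 Preliminaries

We write $[k]=\{1,\dots,k\}$ and $\operatorname{clip}(t)=\min\{1,\max\{0,t\}\}$. All preferences are strict. Quasi-polynomial means $2^{(\log n)^{O(1)}}$.

### 2.1 Stable Hypergraph Matching

Each vertex $v$ of a hypergraph has a capacity $q(v)$ and an order $\succ_v$ on its edges. A *matching* $M$ is a set of edges with at most $q(v)$ edges at each $v$. An edge $f\notin M$ *blocks* $M$ if each $v\in f$ has fewer than $q(v)$ edges in $M$ or prefers $f$ to one of them. A matching with no blocking edge is *stable*.

**Definition 2.1.** In $C$-SHM we are given a hypergraph $(V,\mathcal E)$ with edges of size at most three, and preferences. We must find capacities $q':V\to[C]$ and a matching that is stable with respect to $q'$.

The original capacities do not appear, since any guarantee that keeps the new ones in $[C]$ solves this problem. Some lower bound on $q'$ is necessary, because the empty matching is stable for $q'=0$.

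### 2.2 Couples and Common Quotas

**Couples.** We only need markets in which every applicant belongs to a couple, and first and second members apply to disjoint sets of hospitals. Couples rank pairs of hospitals, and hospitals rank individuals. A couple blocks with a pair that it prefers to its assignment if each of the two hospitals already holds the relevant member, has a free seat, or prefers that member to someone it holds. The problem $C$-HRC asks for hospital capacities in $[C]$ and a stable matching.

**Common quotas.** Students rank colleges. Certain sets of colleges, including all singletons, have a quota and a master list of students consistent with the colleges' lists. A student blocks with a college that she prefers to her assignment if every such set containing it is below its quota or holds a worse student. The problem $C$-CA-CQ asks for quotas in $[C]$ and a stable matching, when each college lies in at most two sets besides its singleton.

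Each couple or student receives at most one assignment.

Apply the results of Csáji [2025] and Nguyen and Vohra [2018] with all capacities equal to 3, or all quotas equal to 6. This shows that $C$-SHM and $C$-HRC always have solutions for $C\ge5$, and $C$-CA-CQ for $C\ge11$. In these ranges the problems lie in PPAD, since Scarf's lemma does [Kintali et al. 2013] and the rounding takes polynomial time.

### 2.3 Circuits and the PCP Theorem for PPAD

In the PPAD-complete problem End-of-Line, we are given Boolean circuits $S,P$ with $P(0)=0\ne S(0)$. We seek a string $u$ with $P(S(u))\ne u$, or a string $u\neq0$ with $S(P(u))\ne u$.

A *generalized circuit* has variables in $[0,1]$ and may contain cycles. Its gates compute constants, copies, multiples, sums and differences (truncated to $[0,1]$), comparisons and Boolean operations. A gate is *$\varepsilon_0$-satisfied* if its output is correct up to $\varepsilon_0$. A comparison is constrained only if its inputs differ by more than $\varepsilon_0$. A Boolean gate is constrained only by inputs within $\varepsilon_0$ of 0 or 1.

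**Theorem 2.2** (OpenAI [2026]). *There are constants $\varepsilon_0,\delta_0\in(0,1/2)$ such that it is PPAD-hard to $\varepsilon_0$-satisfy all but a $\delta_0$ fraction of the gates of a generalized circuit.*

One may assume fan-out two and bounded multipliers [Babichenko et al. 2016, proof of Theorem 2]. We use the following more flexible form.

**Definition 2.3.** An *$L$-circuit*, for an integer $L$, has variables $x_1,\dots,x_N\in[0,1]$ and a gate $x_i=F_i(x)$ for each $i$. Each $F_i$ takes values in $[0,1]$, reads at most eight variables, is $L$-Lipschitz in the $\ell_1$ norm, and can be evaluated to precision $1/R$ in time $\operatorname{poly}(N,R)$. Each variable is read by at most $L$ gates. The *residual* of gate $i$ is $|x_i-F_i(x)|$. A *solution* is an assignment with total residual at most $N/L$.

**Lemma 2.4.**

*(a) For some constant $L$, solving $L$-circuits is PPAD-hard.*

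*(b) End-of-Line instances of size $n$ reduce in quasi-polynomial time to solving $L$-circuits with $L=(\log n)^{O(1)}$.*

For (a), extend the prescribed output of each gate in Theorem 2.2 to an $O(1)$-Lipschitz function of its inputs, and apply Markov's inequality. Part (b) is proved in Section 5 without Theorem 2.2.

## 3 Hardness of Near-feasible Stable Hypergraph Matchings

We first work with probability distributions on edges. We show that it is hard to find a stable distribution with almost uniform vertex loads. We then amplify this to loads of at most $C$ times the uniform load, and finally return to matchings.

### 3.1 Preparations

A *system* $J$ has three vertex classes $V_1,V_2,V_3$ and a finite set of edges. Each edge $e$ has one vertex $e_i$ in each $V_i$, and each vertex ranks its edges. Parallel edges are allowed, and **every triple in $V_1\times V_2\times V_3$ must carry at least one edge**. We write $|J|$ for the number of edges. The system is *balanced* if its classes have equal size.

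For a probability distribution $\mu$ on the edges, let $\mu(v)=\sum_{e\ni v}\mu(e)$. An edge $f$ *beats* $\mu$ if each vertex of $f$ strictly prefers $f$ to one of its edges in the support of $\mu$. The edge $f$ may itself be in the support. We call $\mu$

- *unbeaten* if no edge beats it;
- *$C$-spread* if $\mu(v)\le C/|V_i|$ for all $i$ and all $v\in V_i$;
- *$\varepsilon$-uniform* if $\sum_i\sum_{v\in V_i}\bigl|\mu(v)-1/|V_i|\bigr|\le\varepsilon$.

If $\mu$ is unbeaten, every support edge is the worst support edge of one of its vertices. Hence
$$|\operatorname{supp}\mu|\le|V_1|+|V_2|+|V_3|.\tag{1}$$

The *product* $J\circ J'$ has classes $V_i\times V_i'$. Its edges are the pairs $(e,e')$, with vertices $(e_i,e_i')$. The vertex $(v,v')$ compares the first coordinates by $\succ_v$, and if they are equal, the second coordinates by $\succ_{v'}$. The product is a system, and the operation is associative.

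**Lemma 3.1.** *Let $\mu$ be unbeaten on $J\circ J'$. Then its projection to $J$ is unbeaten. So is its conditional distribution on $J'$, given any first coordinate of positive mass.*

*Proof.* Suppose $f$ beats the projection. For each $i$, some vertex $(f_i,v_i')$ lies in a support edge whose first coordinate is worse than $f$ for $f_i$. Choose an edge $f'$ on $(v_1',v_2',v_3')$. Then $(f,f')$ beats $\mu$. Similarly, if $f'$ beats the conditional distribution given $e$, then $(e,f')$ beats $\mu$. ∎

We also write $\mu$ for its projections to initial factors. Projection preserves being $C$-spread.

The *sorting system* $Z(k_1,k_2,k_3)$ has classes $[k_1],[k_2],[k_3]$ and one edge for each triple. Every vertex prefers lexicographically smaller triples.

**Lemma 3.2.** *Let $\mu$ be unbeaten on $J\circ Z(k_1,k_2,k_3)$. For an edge $E$ of $J$ of positive mass, let $(E,z^1),\dots,(E,z^s)$ be the support edges over $E$ in lexicographic order. Then $z^1\le\dots\le z^s$ coordinatewise. Moreover, if $z^1_i<j<z^s_i$, then every support edge at the vertex $(E_i,j)$ lies over $E$.*

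*Proof.* Suppose $a<b$ and $z^a_i>z^b_i$. Replace the $i$th coordinate of $z^a$ by $z^b_i$. The resulting edge over $E$ precedes both $(E,z^a)$ and $(E,z^b)$, and each of its vertices lies in one of them. So it beats $\mu$, a contradiction.

Next, let $(E,z)$ and $(E',z')$ be any support edges with $E_i=E_i'=v$ and $E\succ_vE'$. Then $z_i\le z_i'$, since otherwise replacing $z_i$ by $z_i'$ in $(E,z)$ gives an edge that beats $\mu$. Thus a support edge at $(E_i,j)$ over another edge $E'$ forces $j\ge z^s_i$ or $j\le z^1_i$. ∎

We will use the following picture. Represent $(E,z^1),\dots,(E,z^s)$ by consecutive intervals whose lengths are their masses. Together they form the *segment* of $E$, of length $\mu(E)$. For each $i$, the intervals with the same $i$th vertex $v$ are consecutive. Their union is the *cell* of $v$, so each class partitions the segment into cells.

A cell is *inner* if it is neither the first nor the last of its class. By Lemma 3.2, an inner cell of $v$ has length exactly $\mu(v)$, and $v$ has no cell in any other segment.

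### 3.2 The Base Instance

The next lemma simulates a circuit by chains of edges, in the spirit of Kintali et al. [2013]. The point is that the simulation tolerates a small average error in the loads.

**Lemma 3.3.** *From an $L$-circuit with $N$ variables we can construct, in time $\operatorname{poly}(N,L)$, a balanced system $I$ with the following property. For some $\varepsilon=1/\operatorname{poly}(L)$, every unbeaten $\varepsilon$-uniform distribution on $I$ yields a solution of the circuit in polynomial time.*

*Proof.* **Normal form.** Let $R=100L^2$, and consider a gate $F$. For each point $g$ of the grid of mesh $1/R$ in its domain, choose a multiple $f_g$ of $1/R$ within $1/R$ of $F(g)$. The function
$$u\mapsto\max_g\ \operatorname{clip}\bigl(f_g-L\|u-g\|_1\bigr)$$
is within $17L/R<1/(2L)$ of $F$. Compute it with $\operatorname{poly}(L)$ auxiliary variables, using
$$|a-b|=\operatorname{clip}(a-b)+\operatorname{clip}(b-a),\qquad\max\{a,b\}=\operatorname{clip}\bigl(a+\operatorname{clip}(b-a)\bigr).$$
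The error of this computation is at most $L$ times the sum of its residuals. So it suffices to achieve total residual $N/(2L^2)$ in the new circuit.

Each gate is now $x_j=\operatorname{clip}(A(x))$, where $A$ is affine with coefficients in $\frac1R\mathbb Z$. Replace $A(x)$ by $x_j+R(A(x)-x_j)$. This makes the coefficients integral and does not decrease the residual.

Call $x_i$ and $1-x_i$ *literals*. Using $x_i=1-(1-x_i)$, write every gate as
$$x_j=\operatorname{clip}(Q_j-\text{a sum of literals})$$
with an integer $Q_j\ge1$. If $Q_j\le0$, the gate is identically zero, and we use $1-x_j-(1-x_j)$ instead. For some $D=\operatorname{poly}(L)$, there are $N'\le DN$ variables, every $Q_j$ is at most $D$, each gate has at most $D$ literals, and each variable occurs in at most $D$ literals, counting repetitions.

**Construction.** For each variable $i$, create vertices $c_{i,0},\dots,c_{i,2D}$, alternately in $V_1$ and $V_2$ and starting in $V_1$. Create vertices $t_{i,0},\dots,t_{i,2D-1}$ in $V_3$, and edges
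$$e_{i,s}=\{c_{i,s},c_{i,s+1},t_{i,s}\}\qquad(0\le s<2D).$$
For each occurrence of the literal $x_i$ in gate $j$, choose an unused odd $s$. For each occurrence of $1-x_i$, choose an unused even $s$. In both cases add a *literal edge* $f=\{c_{j,0},d_f,t_{i,s}\}$, with a new vertex $d_f\in V_2$.

For $s\ge1$, the vertex $c_{i,s}$ ranks $e_{i,s-1}$ first. The vertex $t_{i,s}$ ranks $e_{i,s}$ first. The vertex $c_{j,0}$ ranks its literal edges above $e_{j,0}$.

Give $c_{j,0}$ the weight $w(c_{j,0})=Q_j$, and every other vertex weight 1. Add vertices of weight 1 until each class has total weight $n=2DN'$. Then add one more edge on every triple, ranked below all the previous edges.

To obtain $I$, replace each vertex $v$ by $w(v)$ clones, and each edge by its copies on all triples of clones. The clones refine the original preferences arbitrarily.

**Decoding.** Take an unbeaten $\varepsilon$-uniform distribution on $I$, merge the clones, and multiply the masses by $n$. Call the result $y$. Then $\sum_v|y(v)-w(v)|\le\varepsilon n$. No edge beats $y$, since a suitable copy of it would beat the distribution on $I$. Therefore every edge satisfies
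$$y(e)=\min_{v\in e}\Bigl(y(v)-\sum_{f\succ_ve}y(f)\Bigr).\tag{2}$$
Indeed, each term is at least $y(e)$, with equality at a vertex that has no worse support edge.

Let $\Delta_i$ be the sum of $|y(v)-w(v)|$ over the vertices $c_{i,s}$, the vertices $t_{i,s}$, and the vertices $d_f$ for literals of variable $i$. Set $x_i=\min\{1,y(e_{i,0})\}$, so that $|x_i-y(e_{i,0})|\le\Delta_i$. For $s\ge1$, equation (2) gives
$$|y(e_{i,s})-(1-y(e_{i,s-1}))|\le\Delta_i.$$
Hence, for a literal edge $f$ at $t_{i,s}$, the nonnegative number
$$o(f)=\min\{y(t_{i,s})-y(e_{i,s}),\ y(d_f)\}$$
is within $(2D+1)\Delta_i$ of the value of its literal.

Applying (2) to the edges at $c_{j,0}$ in preference order gives
$$y(e_{j,0})=\min\Bigl\{\max\Bigl\{0,\ y(c_{j,0})-\sum_fo(f)\Bigr\},\ y(c_{j,1}),\ y(t_{j,0})\Bigr\},$$
where $f$ ranges over the literal edges of gate $j$. So the residual of gate $j$ is at most $\Delta_j$ plus the errors of its literals. The total residual is at most
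$$(1+D(2D+1))\,\varepsilon n\le8D^4N\varepsilon.$$
Take $\varepsilon=1/(16D^4L^2)$. ∎

### 3.3 The Amplification

We want to find a copy of $I$ in a large product that is solved almost uniformly. An entropy argument gives a factor whose coordinates are almost uniform when conditioned on a preceding *vertex*. Lemma 3.1, however, requires conditioning on a preceding *edge*. The two nearly agree when the edge carries almost all the mass of its three vertices, that is, when three cells nearly coincide. We force such a coincidence by giving the three classes slightly different cell lengths, as on a vernier scale.

**Theorem 3.4.** *Let $I$ be a balanced system with $|I|\ge2$, let $C\ge2$ be an integer, and let $0<\varepsilon\le1$. We can construct a balanced system $J$ such that every unbeaten $C$-spread distribution on $J$ yields an unbeaten $\varepsilon$-uniform distribution on $I$. The construction takes time $|I|^{\operatorname{poly}(\log C,1/\varepsilon)}$. The decoding is polynomial in the size of $J$ and of the distribution.*

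*Proof.* **Construction.** Put
$$r=\lceil100/\varepsilon\rceil,\quad\rho=1/r,\quad W=2r^2,\quad B=6C,$$
$$g=\lceil1+16r^2\ln(6B^2)\rceil^2,\qquad K=12gC(2B+W).$$
Let $\Gamma$ consist of the integers in $[K/B,3KB]$ of the form $\lceil(1+\rho^2/8)^j\rceil$. Then $|\Gamma|^2\le g$. Since $K/B\ge8r^2$, the set $\Gamma$ meets $[x,(1+\rho^2/4)x]$ for every $x\in[K/B,2KB]$.

A *guess* is a triple $k=(k_1,k_2,k_3)\in\{K\}\times\Gamma\times\Gamma$. For each guess, define the balanced system
$$R_k=Z(k_1,k_2,k_3)\circ I\circ Z(k_2k_3,\,k_1k_3,\,k_1k_2).$$
Let $R$ be the product of all the $R_k$ in a fixed order. Let $J=R^t$, where $t$ is the least positive integer with
$$\delta:=\sqrt{18\ln C/t}<\frac1{16rWg}.$$
The numbers $g$, $t$ and $\log K$ are polynomial in $\log C$ and $1/\varepsilon$, which gives the time bound.

Let $\mu$ be unbeaten and $C$-spread on $J$. The decoder tries every occurrence of the factor $I$, and every edge of positive mass in the product preceding it. It computes the conditional distribution on that occurrence of $I$. All these distributions are unbeaten by Lemma 3.1. We show that one of them is $\varepsilon$-uniform.

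**Step 1: choosing a copy of $R$.** Let $\pi_i^s$ be the distribution of the $i$th vertex in the projection to $R^s$. Write $U$ for a uniform distribution. The chain rule for relative entropy gives
$$\sum_{s=0}^{t-1}\mathrm{KL}(\pi_i^{s+1}\,\|\,\pi_i^s\times U)=\mathrm{KL}(\pi_i^t\,\|\,U)\le\ln C.$$
For some $s$, the terms for $i=1,2,3$ sum to at most $3\ln C/t$. By the Pinsker and Cauchy–Schwarz inequalities,
$$\sum_{i=1}^3\|\pi_i^{s+1}-\pi_i^s\times U\|_1\le\delta.\tag{3}$$

**Step 2: choosing a guess.** Let $N_0$ be the class size of $R^s$. The edges of $R^s$ with a vertex of mass below $1/(6N_0)$ have total mass at most $1/2$. For any other edge, the masses $w_1,w_2,w_3$ of its vertices are within a factor $B$ of each other. So some guess *fits* the edge, in the sense that
$$\frac{w_1/k_1}{w_2/k_2}\in[1+\rho,1+2\rho],\qquad\frac{w_1/k_1}{w_3/k_3}\in[1+\rho^2,1+2\rho^2].\tag{4}$$
Fix a guess $k$ that fits edges of total mass at least $1/(2g)$.

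Let $A$ be the product of all factors preceding $R_k$ in the $(s+1)$st copy of $R$, including $R^s$. It is balanced. Let $N$ be its class size, and let $n$ be the class size of $I$. Consider a vertex $v$ in class $i$ of $A\circ Z(k)$, with prefix $v_0$ in $R^s$. Define
$$m(v)=\frac{\mu(v_0)N_0}{Nk_i},\qquad\operatorname{err}(v)=\sum_{u\in V_i(I)}\Bigl|\mu(v,u)-\frac{m(v)}n\Bigr|.$$
Taking marginals in (3) gives
$$\sum_v\operatorname{err}(v)\le\delta,\qquad|\mu(v)-m(v)|\le\operatorname{err}(v).\tag{5}$$

**Step 3: choosing a window.** Apply Lemma 3.2 to $A\circ Z(k)$. Keep only the segments of those edges of $A$ whose prefix in $R^s$ is fitted by $k$. Their total length is at least $1/(2g)$, and by (1) there are at most $3N$ of them.

Within one segment, $m(v)$ has the same value $m_i$ for all cells of class $i$. The ratios $m_1/m_2$ and $m_1/m_3$ are those in (4), and $m_1\le C/(NK)$.

Remove the first and last cell of each class from every segment. Since $\mu$ is $C$-spread and $k_i\ge K/B$, this removes length at most $CB/(NK)$ at each end. Cut the remainder into *windows* of length $Wm_1$, discarding an incomplete last window. The total loss is at most
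$$3N\cdot\frac{C(2B+W)}{NK}=\frac1{4g}.$$
So the windows have total length at least $1/(4g)$. Every cell that overlaps a window in positive length is inner.

Call a window *bad* if the errors of the cells overlapping it sum to more than $\rho m_1$. Let each inner cell $v$ pay $\min\{1,r\operatorname{err}(v)/m_1\}$ to each window it overlaps. Every bad window receives at least 1. The cell has length at most $m_1+\operatorname{err}(v)$, so it overlaps at most $3+\operatorname{err}(v)/(Wm_1)$ windows. It therefore pays at most $4r\operatorname{err}(v)/m_1$ in total.

Multiply by the window length and sum over the segments. No vertex has an inner cell in two segments, so by (5) the bad windows have total length at most $4rW\delta<1/(4g)$. Hence some window is not bad.

**Step 4: aligning three cells.** Fix such a window. Rescale all masses so that $m_1=1$, and identify the window with $[0,W]$. Then $1-2\rho\le m_i\le1$. Let $b_{i,0}<b_{i,1}<\cdots$ be the endpoints of the class-$i$ cells that overlap it. The first is at most 0 and the last is at least $W$. By (5),
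$$|b_{i,j}-b_{i,0}-jm_i|\le\rho.\tag{6}$$

The *$i$th phase* of a point $a$ is the fractional part of $(a-b_{i,0})/m_i$. Start at the point $a\in[1,2)$ whose first phase is 0, and repeatedly add 1 to $a$. The first phase stays 0. By (4), each step advances the second phase by an amount in $[\rho,2\rho]$, and the third by an amount in $[\rho^2,2\rho^2]$, modulo 1.

After at most $r^2$ steps, the third phase is below $2\rho^2$. After at most $r$ further steps, the second phase is below $2\rho$, while the third is still below $2\rho^2(r+1)\le4\rho$. At this point $a<r^2+r+2<W-\rho$.

Let $j_i=\lfloor(a-b_{i,0})/m_i\rfloor$, so that $a-4\rho\le b_{i,0}+j_im_i\le a$. By (6), the endpoint $b_{i,j_i+1}$ exists, and
$$b_{i,j_i}\le a+\rho,\qquad b_{i,j_i+1}\ge a+1-7\rho.$$
Thus three cells $v_1,v_2,v_3$, one from each class, share an interval of length $1-8\rho$. Within a segment, an edge is determined by its three vertices. Hence an edge $e$ of $A\circ Z(k)$ on these vertices satisfies
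$$\mu(e)\ge1-8\rho,\qquad\mu(v_i)\le m_i+\rho,\qquad\operatorname{err}(v_i)\le\rho.$$

**Step 5: conditioning.** Condition on $e$, and let $\nu_i$ be the distribution of the $i$th vertex in the next factor $I$. Coordinatewise, $\mu(e)\nu_i\le\mu(v_i,\cdot)$. Therefore
$$\mu(e)\|\nu_i-U\|_1\le(\mu(v_i)-\mu(e))+\operatorname{err}(v_i)+|m_i-\mu(e)|\le9\rho+\rho+8\rho.$$
It follows that $\sum_i\|\nu_i-U\|_1\le54\rho/(1-8\rho)\le\varepsilon$. ∎

### 3.4 From Distributions to Matchings

Let $J$ be a balanced system with class size $n$. Choose a prime $p$ between $12C^2|J|$ and $24C^2|J|$. Give the edges of $J$ distinct labels $\lambda(e)\in\mathbb F_p$.

The hypergraph $\mathcal H(J,C)$ has a *copy* $(v,x)$ of each vertex $v$ for every $x\in\mathbb F_p^4$. It has an edge $\{(e_1,x_1),(e_2,x_2),(e_3,x_3)\}$ of *type* $e$ whenever
$$\langle x_1,x_2\rangle=\langle x_1,x_3\rangle=\lambda(e).$$
The first vertex and either of the other two determine the type. In particular, there are no parallel edges. A copy of $v$ ranks its edges by type according to $\succ_v$, breaking ties arbitrarily.

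**Lemma 3.5.** *Declare at least a $1/C$ fraction of each class of $\mathcal H(J,C)$ to be open. Let $M$ be a set of edges on open vertices, with at most $C$ edges at each vertex. Suppose that:*

*(∗) There is no edge $h\notin M$ on open vertices such that each vertex of $h$ is uncovered or lies in an edge of $M$ whose type it likes strictly less than the type of $h$.*

*Then $M$ yields an unbeaten $4C^2$-spread distribution on $J$ in polynomial time.*

*Proof.* We use the standard mixing property of inner products (Lindsey's lemma; see Chor and Goldreich [1988]). For $X,Y\subseteq\mathbb F_p^4$ and $\lambda\in\mathbb F_p$, the number of pairs in $X\times Y$ with inner product $\lambda$ differs from $|X||Y|/p$ by at most $p^2\sqrt{|X||Y|}$. This follows by expanding in additive characters: for a nontrivial character $\chi$, the matrix $(\chi(\langle x,y\rangle))_{x,y}$ has orthogonal rows of norm $p^2$.

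If $|Y|\ge3p^3$, it follows that at most $4p^6/|Y|\le4p^3/3$ vectors $x$ have fewer than $|Y|/(2p)$ such partners in $Y$. Now take any edge $e$ of $J$, and sets $X_i$ of at least $3p^3$ copies of $e_i$. Some member of $X_1$ has at least $p^2$ partners in each of $X_2$ and $X_3$. It lies in at least $p^4>C$ edges of type $e$ within these sets. Consequently,
$$X_1\times X_2\times X_3\text{ contains an edge of type }e\text{ outside }M.\tag{7}$$

We claim that $|M|\ge np^4/(2C)$. Otherwise each class of $J$ has a vertex with at least $p^4/(2C)\ge3p^3$ open uncovered copies. These three vertices carry an edge of $J$, and (7) contradicts (∗).

Call a type *heavy* if $M$ has at least $3Cp^3$ edges of that type. The other types contribute at most $3Cp^3|J|\le p^4/(4C)$ edges. So at least $np^4/(4C)$ edges of $M$ have a heavy type. Let $\mu$ be the distribution of the type of a uniformly random such edge. At most $Cp^4$ edges of $M$ meet the copies of one vertex, so $\mu$ is $4C^2$-spread.

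The edges of $M$ of a heavy type cover at least $3p^3$ copies of each of its vertices. If $f$ beats $\mu$, then each $f_i$ has at least $3p^3$ copies holding an edge of a type worse than $f$. Again (7) contradicts (∗). ∎

**Theorem 3.6.** *The following hold for 3-partite 3-uniform hypergraphs.*

*(a) For every constant $C\ge5$, the problem $C$-SHM is PPAD-complete.*

*(b) There is an absolute constant $c>0$ such that End-of-Line reduces in quasi-polynomial time to $C$-SHM with $C=\lfloor2^{(\log N)^c}\rfloor$, where $N$ is the number of vertices.*

*Both hardness statements persist if capacity zero is allowed, provided that at least a $1/C$ fraction of each class has positive capacity.*

*Proof.* Start with an $L$-circuit from Lemma 2.4. Construct $I$ and $\varepsilon$ by Lemma 3.3. Apply Theorem 3.4 with $4C^2$ in place of $C$, and output $\mathcal H(J,C)$.

Given capacities and a stable matching, call the vertices of positive capacity open. Condition (∗) holds, because an edge violating it would block. Lemma 3.5, Theorem 3.4 and Lemma 3.3 now give, in turn, a solution of the circuit.

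In (a), the numbers $L$, $\varepsilon$ and $C$ are constants, so the reduction is polynomial. Membership in PPAD was noted in Section 2.

For (b), take an End-of-Line instance of size $n$, use Lemma 2.4(b), and run the construction with $C=n$. Then $1/\varepsilon$, $\log|I|$ and $\log C$ are all $(\log n)^{O(1)}$. The running time and $N$ are therefore at most $2^{(\log n)^a}$ for an absolute constant $a$. With $c=1/a$ we have $2^{(\log N)^c}\le n$, as required. ∎

## 4 Hardness for Couples and Common Quotas

In these models an institution ranks people, so it cannot rank contracts freely. The hypergraph $\mathcal H(J,C)$ already has the needed property. A vertex of the second or third class shares edges of only one type with any given vertex of the first class. It can therefore rank its first-class neighbors by these types, breaking ties arbitrarily.

**Theorem 4.1.** *The problem $C$-HRC is PPAD-complete for every constant $C\ge5$, and $C$-CA-CQ is PPAD-complete for every constant $C\ge11$. For an absolute constant $c>0$, End-of-Line reduces in quasi-polynomial time to both problems with $C=\lfloor2^{(\log N)^c}\rfloor$, where $N$ is the number of agents.*

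*Proof.* For $C$-HRC, make the first class of $\mathcal H(J,C)$ the couples and the other two classes the hospitals. The edges give the acceptable pairs. Couples keep their preferences, and hospitals use the rankings just described.

For $C$-CA-CQ, make the first class the students. Create one college for each edge, acceptable only to the student in that edge. For each vertex $w$ of the other two classes, the colleges containing $w$ form a set with a common quota. Its master list is $w$'s ranking of the students. Consistency is automatic, as each college has only one applicant.

In either model, a stable outcome is a set $M$ of edges with degree at most 1 in the first class and at most $C$ elsewhere. Declare all vertices open, and suppose $h$ violates (∗). Its couple or student prefers $h$ to the current assignment. Each of its two hospitals or sets is empty or holds a worse applicant. In the second model, the college $h$ is also empty. All capacities are positive, so $h$ blocks, a contradiction.

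Thus (∗) holds, and the proof of Theorem 3.6 applies. ∎

## 5 Circuits with a Polylogarithmic Gap

We now prove Lemma 2.4(b). It is weaker than Theorem 2.2, and is included to make the results for growing factors independent of that theorem. We follow an encoded path, as in Hirsch et al. [1989] and Rubinstein [2016]. We compute on low-degree encodings, as in Spielman [1996] and Goldwasser et al. [2008].

We use two published results.

- End-of-Line remains PPAD-complete when $S$ and $P$ are $\mathsf{AC}^0$ circuits [Rubinstein 2016, Theorem 1.5].
- Let $p>m+1$ be prime and let $f:\mathbb F_p^k\to\mathbb F_p$. Suppose that $\sum_{j=0}^{m+1}(-1)^j\binom{m+1}jf(z+jh)\ne0$ for a fraction $\beta<1/(2(m+2)^2)$ of the pairs $(z,h)$. Then $f$ agrees with a polynomial of total degree at most $m$ on all but a $2\beta$ fraction of the points [Rubinfeld and Sudan 1996].

### 5.1 Preparations

Choose $m=\Theta(\log n)$ so that $S$ and $P$ have layered circuits of fan-in two, width $2^m$ and depth $O(m)$. Pad strings with zeros to length $2^m$, and index their bits by $\{0,1\}^m$. Choose a prime $p\in(10m,20m]$, and put
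$$d=5m,\qquad\Omega=\mathbb F_p^{3m},\qquad\gamma=\frac1{72p^2(d+1)}.$$

Our circuit consists of $m^{O(1)}$ *registers*, each with one variable for every $(z,h)\in\Omega^2$. The norm $\|x\|$ is the mean absolute value of the entries. Represent $j\in\mathbb F_p=\{0,\dots,p-1\}$ by $j/p$, and identify a function $g:\Omega\to\mathbb F_p$ with the register $(z,h)\mapsto g(z)/p$. Distinct polynomials of degree at most $d$ are at distance at least $1/(2p)$, by the Schwartz–Zippel lemma. We say that $x$ is *near* $g$ if $\|x-g\|\le\gamma$.

For $u:\{0,1\}^m\to\mathbb F_p$, let $\hat u$ be its multilinear extension, viewed as a function of the first $m$ coordinates of $z$. If $u$ is a padded string, we call $\hat u$ a *codeword*.

Fix a solution of the circuit to be constructed. Let $\xi$ be the sum, over the registers, of the mean residual. Write $x\approx y$ if $\|x-y\|\le m^{O(1)}\xi$, and similarly for numbers. All Lipschitz constants and fan-outs will be $m^{O(1)}$, independently of $L$. Since $\xi\le m^{O(1)}/L$, we choose $L=m^{O(1)}$ last, so that all these errors are much smaller than every threshold below.

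We use two elementary operations.

**Averaging.** A register can be averaged over one $\mathbb F_p$-coordinate using $p$ registers of partial sums. Repeating this averages it over $h$, or over all of $(z,h)$. Averaging does not increase the norm, so the errors add up and the result is correct up to $\approx$.

**Field gates.** Any function $\mathbb F_p^2\to\mathbb F_p$ extends to an $O(p)$-Lipschitz gate that gives the exact answer when both inputs are within $1/(3p)$ of their intended values.

**Claim 1.** *Given $\phi,\psi:\Omega\to\Omega$ and functions $\Phi_z:\mathbb F_p^2\to\mathbb F_p$, there is a subcircuit with the following property. If its input $x$ is near a polynomial $g$ of degree at most $d$, then its output is $\approx g'$, where $g'(z)=\Phi_z(g(\phi(z)),g(\psi(z)))$.*

*Proof.* Let $\bar x(z)$ be the mean of $x(z,h)$ over $h$, and compute a register $\approx\bar x$. Position $(z,h)$ reads this register at $(\phi(z)+jh,z)$ and $(\psi(z)+jh,z)$, for $j\in[d+1]$. Each of these index maps is a bijection of $\Omega^2$. Using field gates, the position applies the identity
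$$g(w)=\sum_{j=1}^{d+1}(-1)^{j+1}\binom{d+1}jg(w+jh)$$
at $w=\phi(z)$ and $w=\psi(z)$, and then applies $\Phi_z$.

The value $\bar x(w)$ differs from $g(w)/p$ by more than $1/(6p)$ for at most a $6p\gamma$ fraction of the points $w$. So for every fixed $z$, the fraction of $h$ that query such a point is at most $12p(d+1)\gamma=1/(6p)$.

Call a position *faulty* if an entry it reads differs from $\bar x$ by more than $1/(6p)$, or one of its field gates has residual above $1/(3p)$. By Markov's inequality, the fraction of faulty positions is $\approx0$. A position with neither problem outputs $g'(z)/p$, up to its last residual.

Hence the mean output over $h$ is within $1/(6p)+\xi_z$ of $g'(z)/p$, where the mean of $\xi_z\ge0$ is $\approx0$. Average over $h$ and apply the field gate of the identity. Markov's inequality shows that the result is $\approx g'$. ∎

The output error in Claim 1 depends only on the residuals. So we can chain $m^{O(1)}$ such subcircuits, as long as the degrees stay at most $d$.

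**Evaluation.** Let $f$ be a self-map of $\mathbb F_p^{\{0,1\}^m}$ whose coordinates have degree at most two. Let $g$ have degree at most $m$, put $G(b)=g(b,0,0)$, and let $u$ be the restriction of $G$ to $\{0,1\}^m$. There are multilinear polynomials $W_0,W_1,W_2$, depending only on $f$, such that
$$\widehat{f(u)}(a)=\sum_{b,b'\in\{0,1\}^m}\bigl(W_0(a,b,b')+W_1(a,b,b')G(b)+W_2(a,b,b')G(b)G(b')\bigr).$$
The summand has degree at most $d$, and one use of Claim 1 computes it. Another $2m$ uses sum out the coordinates of $b$ and $b'$, one at a time. So an input near $g$ gives an output $\approx\widehat{f(u)}$.

Each layer of $S$ and $P$ is such a map $f$. We thus obtain registers $\mathsf Sx$ and $\mathsf Px$ that are $\approx\widehat{S(u)}$ and $\approx\widehat{P(u)}$ whenever $x$ is near a codeword $\hat u$. We also define $\mathsf Ix$ from the map that zeroes the padding and keeps the other coordinates, and $\mathsf Bx$ from the map $u\mapsto(u_b^2-u_b)_b$.

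**Claim 2.** *There are $\eta=m^{-O(1)}$ with $\eta\le\gamma/8$, and a register computed from $x$ with mean $\tau_x$, such that:*

1. *if $x\approx\hat u$ for a codeword $\hat u$, then $\tau_x\approx0$;*
2. *if $\tau_x\le2\eta$, then $x$ is within $\gamma/2$ of a codeword.*

*Proof.* At position $(z,h)$, take the average of five quantities: $|x-\bar x|$; the distance from $\bar x$ to the nearest represented field element; the Rubinfeld–Sudan sum; $|x-\mathsf Ix|$; and $\mathsf Bx$. The sum is computed by field gates from the entries $(z+jh,h)$ of the register for $\bar x$. Statement 1 follows from Markov's inequality and the evaluation property.

Suppose $\tau_x\le2\eta$, and round $\bar x$ to a function $f:\Omega\to\mathbb F_p$. The first two quantities give $\|x-f\|=O(\eta)$. The third then shows that $f$ fails the test on at most an $m^{O(1)}\eta$ fraction of the pairs. For a sufficiently small $\eta=m^{-O(1)}$, it follows that $x$ is within $\gamma/2$ of a polynomial $g$ of degree at most $m$.

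The evaluation property now applies to $\mathsf Ix$ and $\mathsf Bx$. By the last two quantities, the polynomials they approximate are at distance less than $1/(2p)$ from $g$ and from $0$, respectively. So they equal $g$ and $0$, which means that $g$ is a codeword. ∎

### 5.2 Following the Line

The circuit has two main registers $x,y$ and a *clock* $c\in\mathbb C$. The clock ranges over a large fixed square centered at 0. Its coordinates are the rescaled means of two further registers. Measure its angle $\theta$ counterclockwise, with a full turn equal to 9.

Put $\iota(t)=\operatorname{clip}(2-t/\eta)$ and $\nu(t)=\operatorname{clip}(t/\gamma-2)$. If $x$ is near a codeword $\hat u$, then $\nu(\|x\|)$ is 0 for $u=0$ and 1 otherwise. Define targets $T_j$ and tests $t_j$ by the following table, with row 9 equal to row 0. Define $T_\theta$ and $t_\theta$ by linear interpolation.

| $j$ | $T_j$ | $t_j$ |
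|---|---|---|
| 0 | $(\mathsf Ix,\mathsf Ix)$ | $\iota(\tau_x)$ |
| 1 | $(\mathsf Ix,\mathsf Sx)$ | $t_0$ |
| 2 | $(\mathsf Ix,\mathsf Sx)$ | $t_0\,\iota(\lVert y-\mathsf Sx\rVert)$ |
| 3 | $(\mathsf Py,\mathsf Iy)$ | $t_2$ |
| 4 | $(\mathsf Py,\mathsf Iy)$ | $\iota(\tau_y)\,\nu(\lVert y\rVert)$ |
| 5 | $(\mathsf Iy,\mathsf Iy)$ | $t_4$ |
| 6 | $(\mathsf Iy,\mathsf Iy)$ | $t_4\,\iota(\lVert x-y\rVert)$ |
| 7 | $(\mathsf Ix,\mathsf Ix)$ | $t_6$ |
| 8 | $(\mathsf Ix,\mathsf Ix)$ | $t_0\,\nu(\lVert x\rVert)$ |

Define the vector fields
$$v_0(c)=-c,\qquad v_1(c)=-c\exp\bigl(2\pi\mathrm i\operatorname{clip}(|c|-2)\bigr).$$
They agree unless $2<|c|<3$. Let $\mathcal D$ be the union of the closed unit disc and the sector $\{|c|\le3,\ \theta\in[8,9]\}$.

On the boundary of $\mathcal D$, let $v_2=v_1$ along the ray $\theta=9$, and $v_2=v_0$ elsewhere. The field $v_0$ winds once along this boundary, and the ray, traversed inward, subtracts one turn. So $v_2$ has a single-valued Lipschitz logarithm on the boundary. Extend its real and imaginary parts to $\mathcal D$ by McShane's formula, and exponentiate. This gives a fixed Lipschitz field $v_2$ on $\mathcal D$, bounded away from zero.

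Set
$$v=\begin{cases}v_0+t_8(v_1-v_0)+(t_0-t_8)(v_2-v_0)&\text{if }c\in\mathcal D,\\ v_0+t_\theta(v_1-v_0)&\text{otherwise.}\end{cases}$$
The two formulas agree on the boundary of $\mathcal D$. So $v$ is an $m^{O(1)}$-Lipschitz function of eight numbers: the two coordinates of $c$, and $\tau_x,\tau_y,\|x\|,\|y\|,\|x-y\|,\|y-\mathsf Sx\|$. Averaging makes each of them available as a register, up to $\approx$.

Close the circuit with the gates
$$(x,y)=\operatorname{clip}(|c|-1)\,T_\theta,\qquad c=c+v.$$
Since $c+v=0$ for $|c|\ge3$, a large enough fixed square contains all values of $c+v$. The circuit has size $2^{O(m\log m)}$, and every solution satisfies
$$(x,y)\approx\operatorname{clip}(|c|-1)\,T_\theta,\qquad v\approx0.\tag{8}$$

*Proof of Lemma 2.4(b).* If $x$ or $y$ is near a codeword, we can decode it by interpolation and majority over $h$, in time polynomial in the circuit size. Suppose that no string decoded in this way solves End-of-Line. We derive a contradiction.

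First let $|c|\ge2$ and $\theta\in[j,j+1]$, with $0\le j\le7$. We claim that if $t_j$ or $t_{j+1}$ is positive, then both equal 1. Each case uses Claim 2 and (8).

- For $j=0$, the register $x$ is near a codeword $\hat u$, so $x\approx\hat u$.
- For $j=1$, the same reasoning gives $(x,y)\approx(\hat u,\widehat{S(u)})$.
- For $j=2$, the registers $x,y$ are near $\hat u,\widehat{S(u)}$. Since $P(S(u))=u$, both targets are $\approx(\hat u,\widehat{S(u)})$, and so is $(x,y)$.
- For $j=3$, the register $y$ is near a codeword $\hat w$ with $w\ne0$. If $t_3>0$, this holds because $w=S(u)$, $P(w)=u$ and $P(0)=0\ne S(0)$. Hence $(x,y)\approx(\widehat{P(w)},\hat w)$, and $S(P(w))=w$.
- For $j=4$, the register $y$ is near a nonzero codeword $\hat w$, so $y\approx\hat w$.
- For $j=5,6,7$, the registers read by the targets are near the same nonzero codeword $\hat w$, so $(x,y)\approx(\hat w,\hat w)$.

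In each case both tests equal 1, as claimed. Consequently, outside $\mathcal D$ we have $v\in\{v_0,v_1\}$, and so $|v|=|c|\ge1$.

Now let $c\in\mathcal D$. If $|c|\le1$, then $x\approx0$ by (8). If $t_0>t_8$, then $x$ is near the zero codeword, and (8) again gives $x\approx0$. In both cases $t_0=1$ and $t_8=0$, so $v=v_2$.

In the remaining case, $|c|>1$ and $v=v_0+t_8(v_1-v_0)$. This equals $v_0$ unless $|c|>2$ and $t_8>0$. But then $x\approx\hat u$ for a nonzero codeword, so $t_8=1$ and $v=v_1$.

Thus $|v|$ is always at least an absolute positive constant, contradicting (8). ∎

## 6 Conclusions

With contracts among three parties, a few extra seats guarantee that a stable matching exists, but no constant factor of extra seats lets us find one efficiently, unless PPAD is tractable. This holds for hypergraphs, couples and common quotas. An efficient mechanism with such a worst-case guarantee must therefore restrict the instances or weaken stability itself.

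Our reductions are not polynomial when the factor grows with the instance. It remains open whether a factor $N^c$ is PPAD-hard. The preference lists in our instances are also long, so the best factor achievable for lists of bounded length is another natural question.
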